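\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}}

\begin{document}

\title[Stable solutions and continuous coefficients]{Stable solutions to semilinear elliptic equations for operators with continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior estimates for stable solutions of $a_{ij}(x)u_{ij}+b_i(x)u_i+f(u)=0$ when $a_{ij}$ is only continuous and $b_i\in L^p$, $p>n$. The $L^1$ norm of the solution controls its $W^{2,2+\gamma}$ norm in every dimension, and a H\"older norm if $n\le 9$. The nonlinearity may change sign, and it enters the constants only through a lower bound for $f'$. Previous results for general nonlinearities in these dimensions required Lipschitz coefficients, and the Hessian estimate appears to be new even for the Laplacian.

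Examples show that the lower bound for $f'$ cannot be replaced by $f\ge0$, and that continuity cannot be replaced by vanishing mean oscillation.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in C^1(\R)$ and let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. We study the interior regularity of stable solutions of
\begin{equation}\label{eq}
-Lu=f(u)\quad\text{in }\Omega,\qquad Lu=a_{ij}(x)u_{ij}+b_i(x)u_i,
\end{equation}
where $A=(a_{ij})$ is symmetric and uniformly elliptic. Our aim is to obtain a priori estimates that involve no derivative of the coefficients.

For the Laplacian and $f\ge0$, Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} showed that $\|u\|_{L^1}$ controls the interior $L^{2+\gamma}$ norm of $\nabla u$ and, in the optimal range $n\le9$, a H\"older norm of $u$. This answered a question of Brezis \cite{Br}, after the partial results in \cite{CR,Ne,C10}. A quantitative proof is given in \cite{C22}. Erneta \cite[Theorem 1.1]{E1} extended both estimates to \eqref{eq}, again for $f\ge0$, with constants depending on $\|A\|_{C^1}$ and $\|b\|_{C^0}$. Lipschitz coefficients are also needed in the later boundary estimates \cite{E2} and in Luo's work on the $p$-Laplacian \cite{Luo}. For divergence-form operators with measurable coefficients, Cabr\'e, Sanch\'on, and Spruck \cite{CSS} reach dimension $5$ under additional assumptions on $f$.

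Two recent papers on the Laplacian are close to this one. Huang, Zhou, and Zou \cite{HZZ} proved $[u]_{C^\alpha(B_{1/2})}\le C\|\nabla u\|_{L^2(B_1)}$ for $n\le9$ and arbitrary $f$. They also gave explicit exponents for the integrability of $\nabla u$, and showed that, for $f\geq0$, the $L^1$ estimate for $D^2u$ cannot be improved to any higher exponent. Figalli and Franceschini \cite{FF} obtained a $C^{1,1}$ estimate for $n=2$ when $f$ is nonnegative, nondecreasing, and convex.

\subsection{The setting. Stability.}
Throughout the paper $p\in(n,\infty)$ is fixed, $b\in L^p(\Omega)$, and $\lambda I\le A\le\Lambda I$ with $\lambda>0$. A solution is a function $u\in W^{2,p}(\Omega)$ satisfying \eqref{eq} almost everywhere. It is \emph{stable} if
\begin{equation}\label{stable}
-L\varphi\ge f'(u)\varphi\quad\text{a.e. in }\Omega\quad\text{for some positive }\varphi\in W^{2,p}_{\rm loc}(\Omega).
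\end{equation}
This is the definition in \cite{E1}, with less regularity and no boundary condition required of $\varphi$. It passes to subdomains. We use the operator norm for coefficient matrices and the Hilbert--Schmidt norm for $D^2u$. A constant is \emph{universal} if it depends only on $n$ and $p$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume that $A$ has a modulus of continuity $\omega$ in $B_1\subset\R^n$ and that $b\in L^p(B_1)$. Let $u$ be a stable solution of $-Lu=f(u)$ in $B_1$, where $f\in C^1(\R)$ satisfies $f'\ge-\kappa$ for some $\kappa\ge0$.

Then
\begin{equation}\label{main1}
\|u\|_{W^{2,2+\gamma}(B_{1/2})}\le C\|u\|_{L^1(B_1)}
\end{equation}
and
\begin{equation}\label{main2}
\|u\|_{C^\alpha(\overline B_{1/2})}\le C\|u\|_{L^1(B_1)}\quad\text{if }n\le9.
\end{equation}
The exponents $\gamma,\alpha>0$ are universal, and $C$ depends only on $n$, $p$, $\lambda$, $\Lambda$, $\omega$, $\|b\|_{L^p(B_1)}$, and $\kappa$.
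\end{theorem}

The constants are thus independent of $f$ among nondecreasing nonlinearities, a class which contains those in Brezis' question. For this class, Theorem \ref{thm:main} improves \cite[Theorem 1.1]{E1} in four ways. The matrix $A$ is continuous instead of Lipschitz, the drift may be unbounded, $f$ may change sign, and the estimate valid in all dimensions gains a full derivative. The exponent $\alpha$ is also independent of the ellipticity.

We know of no earlier $f$-independent $W^{2,2}$ estimate in all dimensions, even for the Laplacian and convex increasing $f$. Since \eqref{main1} passes to $L^1$ limits, extremal solutions of Gelfand-type problems for the Laplacian belong to $W^{2,2+\gamma}_{\rm loc}$ in every dimension.

Theorem \ref{thm:main} does not recover the independence of $f$ in \cite{E1} for nonnegative $f$ that are not monotone. Part (a) of the next result shows that this is impossible for non-Lipschitz coefficients.

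\begin{theorem}\label{thm:ex}
Let $n\ge3$. In each of the cases below there exist a radial function $a$, bounded between two positive constants, nonlinearities $f_k\in C^1(\R)$, and stable solutions $u_k\in W^{2,\infty}(B_1)$ of $-a(x)\Delta u_k=f_k(u_k)$ in $B_1$, such that
\[
\sup_k\|u_k\|_{W^{1,2}(B_1)}<\infty\quad\text{and}\quad u_k(0)\to\infty.
\]
\begin{enumerate}
\item[(a)] $f_k\ge0$, and $a\in W^{1,q}(B_1)$ for every $q<\infty$.
\item[(b)] $a\in C^{1,\beta}(\overline B_1)$ for every $\beta<1$, with no condition on $f_k$.
\item[(c)] $f_k\ge0$, $f_k'\ge0$, and $a$ has vanishing mean oscillation.
\end{enumerate}
\end{theorem}

By (a), the Lipschitz condition in \cite{E1} is optimal in both the Sobolev and the H\"older scales. By (b), the hypothesis $f\ge0$ in \cite{E1} cannot simply be dropped, as it was for the Laplacian in \cite{HZZ}. By (c), the continuity in Theorem \ref{thm:main} cannot be relaxed to VMO.

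\subsection{Structure of the proof}
Let $\cS_\ep$ be the class of stable solutions in $B_1$ of equations \eqref{eq} with $f'\ge-\kappa$ and
\begin{equation}\label{small}
\|A-I\|_{L^\infty(B_1)}+\|b\|_{L^p(B_1)}+\kappa\le\ep,\qquad 0<\ep\le 1/2.
\end{equation}
After an affine change of variables, it is enough to treat this class.

The proofs in \cite{E1} differentiate the equation, which we cannot do. Instead, we multiply $L$ by a positive solution of the adjoint equation and write the product in divergence form. This device is borrowed from the homogenization theory of Avellaneda and Lin \cite{AL}. The price is a collection of errors that are quadratic in $D^2u$, with a coefficient that is small in $L^N$ for large $N$ but may be unbounded. We therefore have to control $D^2u$ in a space better than $L^2$. The main step is a Caccioppoli inequality in which an affine function is subtracted.

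\begin{proposition}\label{prop:cacc}
Given $q\in(2,p]$ and $\delta>0$, there are $\ep_0>0$ and $C_{q,\delta}$ such that every $u\in\cS_{\ep_0}$ satisfies
\[
\|D^2u\|_{L^2(B_{1/4})}\le C\|u-\ell\|_{W^{1,2}(B_1)}+\delta\|D^2u\|_{L^q(B_1)}+C_{q,\delta}\|(|b|+\kappa)\nabla u\|_{L^q(B_1)}.
\]
Here $\ell$ is the affine function for which $u-\ell$ and $\nabla(u-\ell)$ have zero mean in $B_1$. The constant $C$ depends only on $n$, while $\ep_0$ and $C_{q,\delta}$ depend only on $n,p,q,\delta$.
\end{proposition}

The Sternberg--Zumbrun inequality \cite{SZ} controls all second derivatives of $u$ except the pure one in the direction of $\nabla u$. To reach that one, we test stability with a truncation of $\sqrt P$, where $P=|\nabla u|^2+2F(u)$ and $F$ is essentially a primitive of $f$. The function $P$ is classical (see Modica \cite{Mo}), and its gradient does not contain the missing derivative, a fact also used in \cite[Lemma 2.1]{HZZ}. Since $C$ is independent of $q$ and $\delta$, Gehring's lemma then leads to \eqref{main1}.

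For \eqref{main2} we follow the scheme of \cite{CFRS}, using their test function in the first of the next two results. We write $r=|x|$ and $u_r=x\cdot\nabla u/r$.

\begin{proposition}\label{prop:rad}
Let $3\le n\le9$. There are universal $\ep_0$ and $C_1$ such that, if $\ep\le\ep_0$, $u\in\cS_\ep$, and $0<\rho\le R\le1/4$, then
\begin{multline*}
\rho^{2-n}\int_{B_\rho}|\nabla u|^2+\int_{B_R\setminus B_\rho}r^{2-n}u_r^2\\
\le C_1R^{2-n}\int_{B_{2R}\setminus B_R}|\nabla u|^2+C_1\ep\rho^{-n}\int_{B_1}|\nabla u|^2.
\end{multline*}
\end{proposition}

\begin{proposition}\label{prop:rig}
For each $\tau>0$ there is $\delta=\delta(n,p,\tau)>0$ with the following property. If $u\in\cS_\delta$, $\int_{B_1}|\nabla u|^2\le1$, and $\int_{B_{1/2}\setminus B_{1/4}}u_r^2\le\delta$, then $\int_{B_{1/2}\setminus B_{1/4}}|\nabla u|^2\le\tau$.
\end{proposition}

For the Laplacian, statements of the second type are proved in \cite[Lemma 3.1]{CFRS} for $f\ge0$ and in \cite{HZZ} for general $f$. The latter proof also exploits a primitive of $f$. With \eqref{main1} available, a short compactness argument suffices. As a consequence, our $\alpha$ is not explicit.

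\subsection{Outline of the article}
Section \ref{s:pre} contains the reduction to $\cS_\ep$ and the divergence structure. We prove Proposition \ref{prop:cacc} in Section \ref{s:hess} and \eqref{main1} in Section \ref{s:w2q}. Section \ref{s:rad} deals with Propositions \ref{prop:rad} and \ref{prop:rig}, and Section \ref{s:hol} with \eqref{main2}. The examples are constructed in Appendix \ref{a:ex}. Appendix \ref{a:lem} states the lemmas of Gehring and Simon.

\section{Preliminaries: Scaling and a weighted divergence structure}\label{s:pre}

The class $\cS_\ep$ is invariant under $u\mapsto cu+t$ for $c\ne0$, $t\in\R$. It is also invariant under $u\mapsto u(y+\rho\,\cdot)$ when $B_\rho(y)\subset B_1$. Indeed, $\kappa$ becomes $\rho^2\kappa$, and the new drift $\rho\,b(y+\rho\,\cdot)$ has $L^p$ norm at most $\rho^{1-n/p}\|b\|_{L^p}$.

Now let $u$ be as in Theorem \ref{thm:main}, $y\in\overline B_{1/2}$, and $\rho\sqrt\Lambda<1/2$. The function $u(y+\rho A(y)^{1/2}\,\cdot)$ is a stable solution in $B_1$ of an equation for which the left-hand side of \eqref{small} is at most
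\[
\lambda^{-1}\omega(\rho\sqrt\Lambda)+C(n,p,\lambda)\rho^{1-n/p}\|b\|_{L^p(B_1)}+\rho^2\kappa .
\]
This tends to zero with $\rho$. By covering $\overline B_{1/2}$, it therefore suffices to prove \eqref{main1} and \eqref{main2} for $u\in\cS_{\ep_0}$, with $\ep_0$ universal and any fixed ball centered at $0$ in place of $B_{1/2}$.

From now on, a \emph{test function} is a function in $W^{1,p}(B_1)$ with compact support. The weight property of adjoint solutions in the next lemma is known in closely related settings \cite{FS,Es}. We include a proof because of the unbounded drift.

\begin{lemma}\label{lem:m}
Let $2\le N<\infty$. If \eqref{small} holds with $\ep\le\ep_0(n,p,N)$, there are a function $m>0$ and a skew-symmetric matrix field $S$ in $B_1$ such that
\begin{equation}\label{mbounds}
\|m-1\|_{L^N}+\|S\|_{L^N}\le C\ep,\qquad\|1/m\|_{L^N}\le C,
\end{equation}
with $C=C(n,p,N)$, and such that $\hA:=mA+S$ satisfies
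\begin{equation}\label{div}
-\int m\,(L\phi)\,\xi=\int\hA\nabla\phi\cdot\nabla\xi
\end{equation}
for all $\phi\in W^{2,p}_{\rm loc}(B_1)$ and all test functions $\xi$.
\end{lemma}

\begin{proof}
Extend the coefficients to $Q_0=(-2,2)^n$ by $A=I$ and $b=0$, and then periodically to $\R^n$. In Steps 1--3 we assume that the extended coefficients are smooth.

\step{1}{Construction of $m$ and $S$.}
The adjoint equation $\partial_{ij}(a_{ij}m)-\partial_j(b_jm)=0$ has a smooth positive periodic solution with mean $1$; see \cite[Chapter 3]{BLP}. Write it as
\[
\Delta m=\partial_j(b_jm)-\partial_{ij}\big((a_{ij}-\delta_{ij})m\big).
\]
Let $1/N_*=1/N+1/p<1$. Since $p>n$, we have $W^{1,N_*}(Q_0)\subset L^N(Q_0)$. The Calder\'on--Zygmund estimates on the torus give
\[
\|m-1\|_{L^N}\le C\|(A-I)m\|_{L^N}+C\|bm\|_{L^{N_*}}\le C\ep\|m\|_{L^N}.
\]
Hence $\|m-1\|_{L^N}\le C\ep$ for small $\ep$.

The field $Z_j=mb_j-\partial_i(ma_{ij})$ is divergence free, and its mean $\bar Z$ is $O(\ep)$. Let $X$ be a periodic solution of $\Delta X=Z-\bar Z$. Then $\dv X=0$, and the same estimates give $\|DX\|_{L^N}\le C\ep$. Set
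\[
S_{ij}=\partial_iX_j-\partial_jX_i+\frac{x_i\bar Z_j-x_j\bar Z_i}{n-1}.
\]
Then $\partial_iS_{ij}=Z_j$, so $\partial_i\hA_{ij}=mb_j$ and $\dv(\hA\nabla\phi)=mL\phi$.

\step{2}{Given $\delta\in(0,1)$, if $\ep$ is small then every cube $Q\subset Q_0$ satisfies
\begin{equation}\label{osc}
\fint_Q|m-m_Q|\le\delta m_Q,\qquad\text{where }m_Q:=\fint_Qm.
\end{equation}}
Rescale so that $Q$ is the unit cube centered at $0$. For each $R$, the new drift is bounded by $C_R\ep$ in $L^p(B_R)$. Let $\chi$ equal $\operatorname{sign}(m-m_Q)$ minus its mean in $Q$, and vanish outside $Q$. Thus $|\chi|\le2$, $\int\chi=0$, and $\int m\chi=\int_Q|m-m_Q|$. Solve
\[
-L\phi=-\Delta\phi_0=\delta\mathbf 1_Q-\chi\ \text{ in }B_R,\qquad\phi=\phi_0=0\ \text{ on }\partial B_R.
\]
The Poisson kernel of $B_R$ equals $|\partial B_R|^{-1}(1+O(1/R))$ for poles in $Q$. Hence, for $R=C(n)/\delta$, we have $-\partial_\nu\phi_0\ge\delta/(2|\partial B_R|)$ on $\partial B_R$. The global $W^{2,p}$ estimate for the Laplacian yields
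\[
\|\phi-\phi_0\|_{C^1(\overline B_R)}\le C_R\|\phi-\phi_0\|_{W^{2,p}(B_R)}\le C_R\ep .
\]
So $\partial_\nu\phi\le0$ on $\partial B_R$ if $\ep$ is small. By Green's identity and the equation for $m$,
\[
\int m(\delta\mathbf 1_Q-\chi)=-\int_{\partial B_R}m\,(A\nu\cdot\nu)\,\partial_\nu\phi\ge0,
\]
which is \eqref{osc}.

\step{3}{The bound for $1/m$.}
Take $\delta\le2^{-n-1}$. By \eqref{osc}, the mean of $m$ on a dyadic child of a cube $Q$ is at least $m_Q/2$. Let $Q_j$ be the maximal dyadic subcubes of $Q$ with $m_{Q_j}<m_Q/2$. Then $m_{Q_j}\ge m_Q/4$, we have $m\ge m_Q/2$ a.e. in $Q\setminus\bigcup Q_j$, and \eqref{osc} gives $\sum|Q_j|\le2\delta|Q|$. Starting from $Q_0$ and iterating, as in the John--Nirenberg lemma, we find
\[
|\{m<4^{-k}/2\}\cap Q_0|\le(2\delta)^{k+1}|Q_0|\quad\text{for all }k\ge0 .
\]
Choosing also $\delta\le4^{-N-1}$, we obtain $\int_{Q_0}m^{-N}\le C$.

\step{4}{Conclusion.}
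For general coefficients, mollify them and take weak $L^N$ limits of the corresponding $m$ and $S$. The identity \eqref{div} passes to the limit, since the mollified coefficients converge strongly in $L^p$ and those of second order converge boundedly almost everywhere. The bounds \eqref{mbounds} persist by convexity.
\end{proof}

\section{Hessian estimates}\label{s:hess}

Fix $q\in(2,p]$ and $N=q/(q-2)$. Let $u\in\cS_\ep$, with $\ep$ so small that Lemma \ref{lem:m} applies with exponent $3N$. In this section $C$ depends only on $n$, and $C_q$ on $n,p,q$. By \eqref{mbounds} and H\"older's inequality, the function
\[
K:=\ep+|m-1|+|\hA-I|+\Big|\frac{|\hA|^2}{(1-\ep)m}-1\Big|
\]
satisfies
\begin{equation}\label{K}
\|K\|_{L^N(B_1)}\le C_q\ep.
\end{equation}
Let $\bar u$ be the mean of $u$ in $B_1$, and let $h(t)=f(t)+\kappa(t-\bar u)$, a nondecreasing function. Put
\[
w=|\nabla u|,\qquad V=h'(u)\ge0,\qquad g=|b|w+\kappa|u-\bar u|,\qquad H=|D^2u|+g .
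\]
The equation gives
\begin{equation}\label{point}
|Lu+h(u)|\le g,\qquad|\Delta u+h(u)|\le C(\ep H+g),\qquad|Lu|+|h(u)|\le CH.
\end{equation}
Finally, let $\cA^2=|D^2u|^2-|\nabla w|^2$. In an orthonormal frame with $e_n=\nabla u/w$ we have $\cA^2=\sum_{i<n}\sum_ju_{ij}^2$, and therefore
\begin{equation}\label{alg}
|D^2u\,\nabla u-\Delta u\,\nabla u|\le Cw\cA\quad\text{a.e.}
\end{equation}

Part (i) of the next lemma adapts the computation in \cite[Section 1.1]{E1}. Part (iii) is the Sternberg--Zumbrun inequality with errors.

\begin{lemma}\label{lem:stab}
Let $\xi$, $\Theta\ge0$, and $|\zeta|\le1$ be test functions. Then:
\begin{enumerate}
\item[(i)] $\displaystyle\int mV\xi^2\le\int|\nabla\xi|^2+\int K(|\nabla\xi|^2+\xi^2)$.
\item[(ii)] $\displaystyle\int Vw^2\Theta\le\int mVw^2\Theta+C\int(KH+g)(H\Theta+w|\nabla\Theta|)$.
\item[(iii)] $\displaystyle\int\cA^2\zeta^2\le\int w^2|\nabla\zeta|^2+C\int(KG^2+gG)$, where $G=(H+w)|\zeta|+w|\nabla\zeta|$.
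\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi=\log\varphi$, with $\varphi$ from \eqref{stable}. Apply \eqref{div} to $\varphi$ and $\xi^2/\varphi$. Since $S$ is skew-symmetric,
\[
\int mf'(u)\xi^2\le\int\big(2\xi\hA\nabla\psi\cdot\nabla\xi-m\xi^2A\nabla\psi\cdot\nabla\psi\big)\le\int\frac{|\hA|^2|\nabla\xi|^2}{(1-\ep)m}.
\]
Now use $V=f'(u)+\kappa$ and $\kappa m\le K$.

(ii) By \eqref{div} applied to $u$ and $h(u)\Theta$, and by an ordinary integration by parts,
\begin{align*}
J_1&:=\int mV(A\nabla u\cdot\nabla u)\Theta=-\int h(u)\big(mLu\,\Theta+\hA\nabla u\cdot\nabla\Theta\big),\\
J_2&:=\int Vw^2\Theta=-\int h(u)\big(\Delta u\,\Theta+\nabla u\cdot\nabla\Theta\big).
\end{align*}
We have $|mLu-\Delta u|\le C(KH+g)$ and $\ep(1+K)\le2K$. So, by \eqref{point}, both $|J_1-J_2|$ and $\ep J_1$ are bounded by the last term in (ii). Since $V\ge0$, we also have $\int mVw^2\Theta\ge J_1/(1+\ep)\ge J_1-\ep J_1$. The claim follows.

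(iii) By \eqref{point}, the integral $\int Vw^2\zeta^2=-\int h(u)\dv(\zeta^2\nabla u)$ differs by at most $C\int(KG^2+gG)$ from
\[
\int\Delta u\,\dv(\zeta^2\nabla u)=\int\big(|D^2u|^2\zeta^2+w\nabla w\cdot\nabla\zeta^2\big).
\]
This last identity holds for $u\in W^{2,p}$ by density. On the other hand, (ii) with $\Theta=\zeta^2$ and (i) with $\xi=w\zeta$ bound $\int Vw^2\zeta^2$ by
\[
\int\big(|\nabla w|^2\zeta^2+w\nabla w\cdot\nabla\zeta^2+w^2|\nabla\zeta|^2\big)+C\int(KG^2+gG).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cacc}]
We may assume $H\not\equiv0$. Let $z=u-\ell$ and $d=|\nabla\ell|$. Subtracting a constant from $u$ and multiplying by another one, we arrange that $\ell(0)=\bar u=0$ and
\begin{equation}\label{norm}
\|z\|_{W^{1,2}(B_1)}+\|\ep H+g\|_{L^2(B_1)}=1.
\end{equation}
The slope $d$ may be arbitrarily large, and no constant below depends on it. Fix $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$, $\eta=1$ in $B_{1/4}$, and $|\nabla\eta|^2\le C\eta$. Set
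\[
\cI=\|H\eta\|_{L^2},\qquad\Gamma=H+1+|z|+|\nabla z|,\qquad\cR=\int_{B_1}(K\Gamma^2+g\Gamma).
\]
We will show that $\cI^2\le C(1+\cR)$.

\step{1}{There are $\mu\le C$ and $t_*\in\R$ with $|h(t_*)|\le\mu$ such that
\begin{equation}\label{star}
d+|u-t_*|\le C(1+|z|)\quad\text{in }U:=\{|h(u)|>\mu\}\cap B_{1/2}.
\end{equation}}
Write $\nabla\ell=de$ with $|e|=1$. Take $0\le\eta_0\in C_c^\infty(B_1\cap\{x\cdot e>3/4\})$ with $\int\eta_0=1$, fixed up to a rotation. Let
\[
c_0=1+\|\eta_0\|_{L^2},\qquad t_0=\tfrac34d-c_0,\qquad\xi=(z+c_0)_+\,\eta_0 .
\]
Then $\int\xi\ge1$, and $u\ge t_0$ wherever $\xi>0$. By the monotonicity of $h$, \eqref{point}, and \eqref{norm},
\[
h(t_0)\int\xi\le\int h(u)\xi=\int\nabla z\cdot\nabla\xi+\int(\Delta u+h(u))\xi\le C=:\mu .
\]
Thus $h(t_0)\le\mu$. The same argument for $-u$ gives $h(-t_0)\ge-\mu$. By continuity, $|h(t_*)|\le\mu$ for some $t_*$ with $|t_*|\le|t_0|$.

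At a point of $U$, either $u>t_0$ or $u<-t_0$. As $|\ell|\le d/2$ in $B_{1/2}$, in both cases $|z|\ge d/4-c_0$. This proves \eqref{star}.

\step{2}{The function $P$.}
Let $h_0=(h-\mu)_+-(-h-\mu)_+$ and $F(t)=\int_{t_*}^th_0$. Then $|h-h_0|\le\mu$, $F\ge0$, and $F=0$ on the interval $\{|h|\le\mu\}$. By monotonicity and \eqref{star},
\[
F(u)\le|h_0(u)|\,|u-t_*|\le CH(1+|z|)\quad\text{in }B_{1/2}.
\]
Define $P=w^2+2F(u)\ge w^2$. Since
\[
\tfrac12\nabla P=(D^2u\,\nabla u-\Delta u\,\nabla u)+(\Delta u+h_0(u))\nabla u,
\]
the bounds \eqref{alg} and \eqref{point} give
\begin{equation}\label{DP}
|\nabla P|\le Cw(\cA+\ep H+g+1)\le Cw(H+1).
\end{equation}
Let $k=2d+1$. From $P\le k^2/2+2|\nabla z|^2+2F(u)$ we get
\begin{equation}\label{Plarge}
P\le C\big(|\nabla z|^2+H(1+|z|)\big)\le C\Gamma^2\quad\text{in }\{P>k^2\}\cap B_{1/2}.
\end{equation}
Using $|\nabla\eta|^2\le C\eta$ and \eqref{norm}, we deduce
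\begin{equation}\label{Pint}
\int_{\{P>k^2\}}P|\nabla\eta|^2\le C(1+\cI).
\end{equation}

\step{3}{For every $\beta\in(0,1)$,
\begin{equation}\label{Vw}
\int_UmVw^2\eta^2\le C\beta^2\cI^2+C\cI+C_\beta(1+\cR),
\end{equation}
where $C_\beta$ depends only on $n$ and $\beta$.}

Let $k_1^2=e^{1/\beta}k^2$ and $\zeta=\eta\min\{1,\beta\log_+(P/k^2)\}$. Then $\zeta=0$ where $P\le k^2$, and $\zeta=\eta$ where $P\ge k_1^2$. By \eqref{DP} and $w^2\le P$,
\[
w|\nabla\zeta|\le C\beta(H+1)\eta+\mathbf 1_{\{P>k^2\}}\sqrt P\,|\nabla\eta|.
\]
By \eqref{Plarge}, the function $G$ in Lemma \ref{lem:stab}(iii) is at most $C\Gamma$. That lemma and \eqref{Pint} yield
\begin{equation}\label{Alarge}
\int_{\{P>k_1^2\}}\cA^2\eta^2\le C\beta^2\cI^2+C(1+\cI+\cR).
\end{equation}

Next we apply Lemma \ref{lem:stab}(i) twice. For $\xi_1=(\sqrt P-k_1)_+\eta$, \eqref{DP} gives
\[
|\nabla\xi_1|\le\mathbf 1_{\{P>k_1^2\}}\big(C(\cA+\ep H+g+1)\eta+\sqrt P\,|\nabla\eta|\big),
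\]
and $\xi_1+|\nabla\xi_1|\le C\Gamma$ by \eqref{Plarge}. Hence, by \eqref{Alarge}, \eqref{Pint}, and \eqref{norm},
\[
\int mV\xi_1^2\le C\beta^2\cI^2+C(1+\cI+\cR).
\]
For $\xi_2=(1+|z|)\eta$ we get $\int mV\xi_2^2\le C(1+\cR)$. Finally, \eqref{star} shows that in $U$
\[
w\eta\le\sqrt P\,\eta\le\xi_1+k_1\eta\le\xi_1+C_\beta\,\xi_2 .
\]
Since $mV\ge0$, \eqref{Vw} follows.

\step{4}{Conclusion.}
Apply \eqref{div} to $u$ and $h_0(u)\eta^2$:
\[
-\int m(Lu)h_0(u)\eta^2=\int_UmV(A\nabla u\cdot\nabla u)\eta^2+\int_Uh_0(u)\hA\nabla u\cdot\nabla\eta^2 .
\]
By \eqref{point} and $hh_0\ge h_0^2$, the left-hand side is at least $\int h_0(u)^2\eta^2-C\cR$. In $U$ we have $w\le C(1+|z|+|\nabla z|)$ by \eqref{star}, so the last integral is at most $C(\cI+\cR)$. With \eqref{Vw}, \eqref{point}, and \eqref{norm}, we arrive at
\[
\int(\Delta u)^2\eta^2\le C\beta^2\cI^2+C\cI+C_\beta(1+\cR).
\]
Moreover,
\[
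\int\big(|D^2z|^2-(\Delta z)^2\big)\eta^2=\int(\Delta z\,\nabla z-D^2z\,\nabla z)\cdot\nabla\eta^2\le C\cI .
\]
As $D^2z=D^2u$ and $\|g\|_{L^2}\le1$, we obtain $\cI^2\le C\beta^2\cI^2+C\cI+C_\beta(1+\cR)$. Fixing a small $\beta=\beta(n)$ gives $\cI^2\le C(1+\cR)$.

By Poincar\'e's inequality and \eqref{norm}, $\|\Gamma\|_{L^q(B_1)}\le C_q\|H\|_{L^q(B_1)}$. We use \eqref{K} to bound $\cR$ and undo the normalization. With norms on the right taken in $B_1$, this gives
\[
\|H\|^2_{L^2(B_{1/4})}\le C\|z\|^2_{W^{1,2}}+C_q\ep\|H\|^2_{L^q}+C_q\|g\|_{L^q}\|H\|_{L^q}.
\]
Since $\|g\|_{L^q}\le C_q\|(|b|+\kappa)\nabla u\|_{L^q}$, the proposition follows from Young's inequality.
\end{proof}

\section{The $W^{2,2+\gamma}$ estimate}\label{s:w2q}

\begin{proof}[Proof of \eqref{main1} in Theorem \ref{thm:main}]
Let $u\in\cS_\ep$, $g_0=(|b|+\kappa)|\nabla u|$, and $s=2n/(n+2)\in[1,2)$. By the Sobolev--Poincar\'e inequality, $\|u-\ell\|_{W^{1,2}(B_1)}\le C\|D^2u\|_{L^s(B_1)}$. Rescaling Proposition \ref{prop:cacc}, we see that for $q_1\in(2,p]$, $\delta\in(0,1)$, and $\ep\le\ep_0(n,p,q_1,\delta)$, every ball $B_\rho(y)\subset B_1$ satisfies
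\begin{multline}\label{rh}
\Big(\fint_{B_{\rho/4}(y)}|D^2u|^2\Big)^{1/2}\le C_0\Big(\fint_{B_\rho(y)}|D^2u|^s\Big)^{1/s}\\
+\delta\Big(\fint_{B_\rho(y)}|D^2u|^{q_1}\Big)^{1/q_1}+C_{q_1,\delta}\Big(\fint_{B_\rho(y)}g_0^{q_1}\Big)^{1/q_1}.
\end{multline}
Here $C_0$ depends only on $n$. Let $q_0>2$ be the exponent that Lemma \ref{lem:geh} provides for $C_0$ and $s$. We now fix universal exponents $2<q_1<q<\min\{q_0,p\}$. From here on $C$ is universal, and $C_\delta$ depends also on $\delta$.

Let $\mathcal M$ be the uncentered maximal operator, acting on functions extended by zero outside $B_1$, and let
\[
G=\delta\,\mathcal M(|D^2u|^{q_1})^{1/q_1}+C_{q_1,\delta}\,\mathcal M(g_0^{q_1})^{1/q_1}.
\]
The second line of \eqref{rh} is at most $\inf_{B_\rho(y)}G$. Since $q>q_1$, the maximal theorem gives
\[
\|G\|_{L^q}\le C\delta\|D^2u\|_{L^q(B_1)}+C_\delta\|g_0\|_{L^q(B_1)} .
\]
We apply Lemma \ref{lem:geh} in $B_{1/4}$, and then Proposition \ref{prop:cacc} once more, to get
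\begin{align*}
\|D^2u\|_{L^q(B_{1/8})}&\le C\|D^2u\|_{L^2(B_{1/4})}+C\|G\|_{L^q}\\
&\le C\|u\|_{W^{1,2}(B_1)}+C\delta\|D^2u\|_{L^q(B_1)}+C_\delta\|g_0\|_{L^q(B_1)}.
\end{align*}
As $p>n$, the H\"older and Sobolev inequalities give
\begin{equation}\label{drift}
\|g_0\|_{L^q(B_1)}\le C\ep\|u\|_{W^{2,q}(B_1)}.
\end{equation}
By interpolation, $\|u\|_{W^{1,q}(B_1)}\le\delta\|D^2u\|_{L^q(B_1)}+C_\delta\|u\|_{L^1(B_1)}$. So, for $\ep$ small depending on $\delta$,
\[
\|D^2u\|_{L^q(B_{1/8})}\le C\delta\|D^2u\|_{L^q(B_1)}+C_\delta\|u\|_{L^1(B_1)}.
\]

Given $B_\rho(y)\subset B_1$, cover $B_{\rho/2}(y)$ by a dimensional number of balls of radius $\rho/16$ centered in it, and rescale the last inequality to each of them. With $\beta=n+2-n/q$, the result is
\[
\rho^\beta\|D^2u\|_{L^q(B_{\rho/2}(y))}\le C\delta\rho^\beta\|D^2u\|_{L^q(B_\rho(y))}+C_\delta\|u\|_{L^1(B_1)}.
\]
Fix a universal $\delta$ for which Lemma \ref{lem:simon} applies. We conclude that, for a universal $\ep_0$,
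\begin{equation}\label{w2q}
\|u\|_{W^{2,q}(B_{1/2})}\le C\|u\|_{L^1(B_1)}\quad\text{for all }u\in\cS_{\ep_0}.
\end{equation}
By Section \ref{s:pre}, this proves \eqref{main1} with $\gamma=q-2$.
\end{proof}

\section{Estimates for the radial derivative}\label{s:rad}

We keep the notation of Section \ref{s:hess}, with $q$ as in \eqref{w2q}. Constants are now universal. Normalize $u\in\cS_\ep$ by $\bar u=0$ and $\|\nabla u\|_{L^2(B_1)}\le1$. By \eqref{w2q}, and arguing as in \eqref{drift}, for $\ep\le\ep_0$ we have
\begin{equation}\label{apriori}
\|u\|_{W^{2,q}(B_{1/2})}+\|H\|_{L^q(B_{1/2})}\le C,\qquad\|g\|_{L^q(B_{1/2})}\le C\ep.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:rad}]
We may assume that $\|\nabla u\|_{L^2(B_1)}=1$. Let $\cc=x\cdot\nabla u$, let $\eta$ be Lipschitz with compact support in $B_{1/2}$, and write $\|\eta\|=\|\eta\|_{C^{0,1}}$. For $t>0$, the test function $\Theta=\cc^2\eta^2/(w^2+t)$ satisfies
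\[
w^2\Theta\le\cc^2\eta^2,\qquad H\Theta+w|\nabla\Theta|\le C\|\eta\|^2(H+w).
\]
Apply Lemma \ref{lem:stab}(ii), then Lemma \ref{lem:stab}(i) with $\xi=\cc\eta$, and let $t\to0$. The errors are bounded through \eqref{K} and \eqref{apriori}, and we find
\[
\int V\cc^2\eta^2\le\int|\nabla(\cc\eta)|^2+C\ep\|\eta\|^2 .
\]
The left-hand side equals $-\int h(u)\dv(x\,\cc\eta^2)$. By \eqref{point} and \eqref{apriori}, replacing $-h(u)$ by $\Delta u$ costs another $C\ep\|\eta\|^2$. Next,
\begin{multline*}
\int\Delta u\,\dv(x\,\cc\eta^2)-\int|\nabla(\cc\eta)|^2=\int\big(2\cc\,\eta^2\Delta u-\cc^2|\nabla\eta|^2\big)\\
=\int\Big(w^2\big((n-2)\eta^2+x\cdot\nabla\eta^2\big)-2\cc\,\nabla u\cdot\nabla\eta^2-\cc^2|\nabla\eta|^2\Big).
\end{multline*}
For smooth $u$ this follows from $\Delta\cc=x\cdot\nabla\Delta u+2\Delta u$ and integration by parts, as in \cite[Lemma 2.1]{CFRS}. It extends to $W^{2,2}$ by density. Hence the last integral is at most $C\ep\|\eta\|^2$.

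Choose $\eta=\max\{r,\rho\}^{(2-n)/2}\zeta(x/R)$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ in $B_1$. Then $\|\eta\|^2\le C\rho^{-n}$. The integrand equals $(n-2)\rho^{2-n}w^2$ in $B_\rho$ and $\frac14(n-2)(10-n)r^{2-n}u_r^2$ in $B_R\setminus B_\rho$. In $B_{2R}\setminus B_R$ it is at least $-CR^{2-n}w^2$. Both coefficients are positive for $3\le n\le9$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rig}]
Let $D=B_{1/2}\setminus\overline B_{1/4}$. If the claim fails, there are $u_j\in\cS_{\ep_j}$ with $\ep_j\to0$, normalized as above, such that $\int_D(u_j)_r^2\to0$ and $\int_D|\nabla u_j|^2>\tau$. By \eqref{apriori}, a subsequence converges to some $v$, weakly in $W^{2,2}(D)$ and strongly in $W^{1,2}(D)$. The limit is homogeneous of degree $0$ in $D$ and is not constant.

By \eqref{point} and \eqref{apriori}, $h_j(u_j)\rightharpoonup-\Delta v$ in $L^2(D)$. The fields $h_j(u_j)\nabla u_j$ are gradients, and they converge in distributions to $Y=-\Delta v\,\nabla v$. So $\partial_iY_k=\partial_kY_i$. Also $x\cdot Y=0$, and $Y$ is homogeneous of degree $-3$. Therefore, in distributions,
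\[
0=\nabla(x\cdot Y)=Y+(x\cdot\nabla)Y=-2Y .
\]
Thus $\Delta v=0$ a.e. in $\{\nabla v\ne0\}$. Since $v\in W^{2,2}$, the same holds a.e. in $\{\nabla v=0\}$. So $v$ is harmonic and homogeneous of degree $0$. Its restriction to a sphere is then harmonic on that sphere, and $v$ is constant. This is a contradiction.
\end{proof}

\section{Proof of the $C^\alpha$ estimate}\label{s:hol}

\begin{proof}[Proof of \eqref{main2} in Theorem \ref{thm:main}]
For $n=2$ the estimate follows from \eqref{main1} and the Sobolev embedding. Let $3\le n\le9$.

\step{1}{There are universal $\theta\in(0,1/4)$ and $\ep_0>0$ such that
\begin{equation}\label{decay}
\theta^{2-n}\int_{B_\theta}|\nabla u|^2\le\frac12\int_{B_1}|\nabla u|^2\quad\text{for all }u\in\cS_{\ep_0}.
\end{equation}}
Assume that $\int_{B_1}|\nabla u|^2=1$. With $C_1$ from Proposition \ref{prop:rad}, let $C_2=4^{n-2}C_1+1$ and $\tau=(4^{n-1}C_1C_2)^{-1}$. Take $\delta$ from Proposition \ref{prop:rig}, an integer $J\ge1/\delta$, and $\theta=2^{-J-3}$. Finally, choose $\ep_0\le\delta$ admissible in Proposition \ref{prop:rad} and such that $C_1\ep_0\theta^{-n}\le1/4$.

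Proposition \ref{prop:rad} with $R=1/4$ gives
\[
\int_{B_{1/4}\setminus B_\theta}r^{2-n}u_r^2\le C_2,\qquad\rho^{2-n}\int_{B_\rho}|\nabla u|^2\le C_2\quad\text{for }\theta\le\rho\le\tfrac14 .
\]
For $\rho=2^{-2},\dots,2^{-J-1}$, the $J$ annuli $B_{\rho/2}\setminus B_{\rho/4}$ are disjoint and lie in $B_{1/4}\setminus B_\theta$. On one of them the integral of $r^{2-n}u_r^2$ is at most $C_2\delta$. For this $\rho$, Proposition \ref{prop:rig} applies to $C_2^{-1/2}u(\rho\,\cdot)$ and yields
\[
\rho^{2-n}\int_{B_{\rho/2}\setminus B_{\rho/4}}|\nabla u|^2\le C_2\tau .
\]
We use Proposition \ref{prop:rad} again, now with radii $\theta\le R=\rho/4$. It bounds the left-hand side of \eqref{decay} by $4^{n-2}C_1C_2\tau+1/4=1/2$.

\step{2}{Conclusion.}
Define $\alpha$ by $\theta^{2\alpha}=1/2$. Iterating \eqref{decay} around each $y\in B_{1/4}$ and using \eqref{w2q}, we obtain
\[
\int_{B_\rho(y)}|\nabla u|^2\le C\rho^{n-2+2\alpha}\|u\|^2_{L^1(B_1)}\quad\text{for }\rho\le\tfrac14 .
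\]
Morrey's theorem \cite[Theorem 7.19]{GT} gives $\|u\|_{C^\alpha(\overline B_{1/8})}\le C\|u\|_{L^1(B_1)}$ for $u\in\cS_{\ep_0}$. The reduction in Section \ref{s:pre} completes the proof.
\end{proof}

\appendix

\section{The hypotheses cannot be relaxed}\label{a:ex}

Here we prove Theorem \ref{thm:ex}. Given positive radial functions $a$ and $M$, define $u$ and $f$ by
\begin{equation}\label{radial}
u(r)=\int_r^1s^{1-n}M(s)\,ds,\qquad f(u(r))=a(r)\,r^{1-n}M'(r).
\end{equation}
Then $-a\Delta u=f(u)$. Let $W=f'(u)/a$. In all our examples $W$ is smooth in $\overline B_1$. So $u$ is stable as soon as the first Dirichlet eigenvalue of $-\Delta-W$ in $B_1$ is nonnegative, since the first eigenfunction then satisfies \eqref{stable}.

Where $a$ and $M$ are smooth, differentiating \eqref{radial} gives $WM=-M''-(a'/a-(n-1)/r)M'$. Hence, for any smooth radial $\zeta>0$,
\begin{equation}\label{T}
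(\Delta+W)(M\zeta)=M\Delta\zeta+\zeta M'T,\qquad T:=\frac{2\zeta'}{\zeta}+\frac{2(n-1)}r-\frac{a'}a .
\end{equation}

\begin{lemma}\label{lem:ex}
Let $n\geq 3$ and let $a,M,\zeta$ be smooth and positive in $(0,2]$, with $a$ and $r^{2-n}M$ bounded between positive constants. Assume that $M\Delta\zeta+\zeta M'T\le0$ in $(0,2]$. Assume also that there are intervals $[\rho_k,\rho_k']$, with $0<\rho_k<\rho_k'\to0$, on which $\Delta\zeta\le0$, $T\le0$, and $M'\ge0$.

Then there are $u_k$ and $f_k$ as in the first part of Theorem \ref{thm:ex}. If $M'\ge0$ everywhere, then $f_k\ge0$.
\end{lemma}

\begin{proof}
Fix $k$ and write $\rho=\rho_k$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ in $[0,\rho]$, $\psi>0$ in $(\rho,2]$, and $\psi=1$ in $[\rho_k',2]$. Set
\[
M_0(r)=\int_0^r\frac{s^{n-1}}{a(s)}\,ds,\qquad M_t=\psi M+t(1-\psi)M_0 .
\]
For small $t>0$ we have $tM_0\le M_t\le M$, and $M_t'\ge0$ in $(0,\rho_k']$. Define $u_k$ and $f_k$ by \eqref{radial} with $M_t$ in place of $M$. In $B_\rho$ we have $f_k(u_k)=t$, and so $W=0$ there. Thus $f_k$ extends smoothly from $[0,u_k(0)]$ to $\R$, and the extension can be taken nonnegative if $M'\ge0$. Moreover $u_k\in W^{2,\infty}(B_1)$, $|\nabla u_k|\le C/r$, and $u_k(0)\ge c\log(1/\rho_k')$.

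It remains to check stability for small $t$. By \eqref{T} and the hypotheses, $\varphi_1=M_t\zeta$ satisfies $(\Delta+W)\varphi_1\le0$ in $[\rho,2]$. So does
\[
\varphi=\varphi_1E,\qquad E(r)=\int_r^2s^{1-n}\varphi_1(s)^{-2}\,ds,
\]
because $r^{n-1}\varphi_1^2E'$ is constant. At $r=\rho$,
\[
\frac{\varphi'}\varphi=\frac{M_0'}{M_0}+\frac{\zeta'}\zeta-\frac{\rho^{1-n}}{M_0^2\,\zeta^2\,t^2E}.
\]
Since $M_t\ge\max\{tM_0,\psi M\}$, dominated convergence shows that $t^2E(\rho)\to0$ as $t\to0$. So $\varphi'(\rho)<0$ for small $t$. Extended by a constant in $B_\rho$, the function $\varphi$ is a positive Lipschitz weak supersolution of $-\Delta-W$ in $B_1$. Hence the first eigenvalue is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(a) For $k\ge3$ let $\omega_k=2^{-k^2}$ and $I_k=[2^{-k},2^{-k}+\omega_k]$. Take $\chi\in C_c^\infty((-2,2))$ with $\chi(t)=t$ in $[0,1]$, and let
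\[
\log a(r)=\sum_{k\ge3}n\,2^{k+1}\omega_k\,\chi\Big(\frac{r-2^{-k}}{\omega_k}\Big).
\]
The terms have disjoint supports, and $\int_{B_1}|\nabla a|^q\le C_q\sum2^{kq}\omega_k<\infty$ for all $q<\infty$. In $I_k$ we have $a'/a\ge2n/r$. Let $M$ be smooth, nondecreasing, locally constant outside $\bigcup I_k$, and equal to $2^{-k(n-2)}$ immediately to the right of $I_k$. Lemma \ref{lem:ex} applies with $\zeta=1$ and the intervals $I_k$.

(b) Let $\phi=e^{1/r}$ and $\sigma=\frac n2e^{-1/r}\sin2\phi$. Define $M$, $\zeta$, and $a$ by
\[
M=r^{n-2}e^{-\cos\phi},\qquad\frac{\zeta'}\zeta=\sigma-\frac{n-1}r,\qquad\frac{a'}a=2\sigma-2ne^{-1/r}\sin\phi .
\]
Then $T=2ne^{-1/r}\sin\phi$ and $M'/M=(n-2)/r-r^{-2}e^{1/r}\sin\phi$. As $r\to0$ we have $r^2\sigma'=-n\cos2\phi+o(1)$, and so
\begin{gather*}
r^2\frac{\Delta\zeta}\zeta=n-1+r^2\sigma'+r^2\sigma^2-(n-1)r\sigma=2n\sin^2\phi-1+o(1),\\
r^2\frac{M'}MT=-2n\sin^2\phi+o(1).
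\end{gather*}
The sum of these two quantities is negative for small $r$. The three sign conditions of Lemma \ref{lem:ex} hold for small $r$ on the intervals where $-1/(2\sqrt n)\le\sin\phi\le0$. After a dilation, the lemma applies. Finally, $|\nabla a|\le Ce^{-1/r}$ and $|D^2a|\le Cr^{-2}$. Interpolating these bounds gives $a\in C^{1,\beta}$ for all $\beta<1$.

(c) For $j\ge1$ let
\[
\chi_j(x)=\min\Big\{1,\frac1j\log_+\frac{2^{-j-2}}{\big||x|-2^{-j}\big|}\Big\},\qquad a=1+(\Lambda-1)\sum_{j\ge1}\chi_j,
\]
with $\Lambda>1$ to be chosen. The $\chi_j$ are continuous and are supported in the disjoint annuli $D_j=\{||x|-2^{-j}|\le2^{-j-2}\}$. We have $\int\chi_j\le C2^{-jn}/j$, and also $[\chi_j]_{\rm BMO}\le C/j$ because $\log||x|-1|\in{\rm BMO}$. A ball of radius $\rho$ meets at most one $D_j$ with $2^{-j}\ge C\rho$. It follows that $[\sum_{j\ge J}\chi_j]_{\rm BMO}\le C/J$, and hence $a\in{\rm VMO}$.

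Let $I_j$ be the interval of radii where $\chi_j=1$. Let $\Phi_k(r)$ be smooth, nonincreasing, and locally constant outside $I_1\cup\dots\cup I_k$. We take it equal to $1$ near $r=1$, and to $4^j$ immediately to the left of $I_j$ for $j\le k$. Use \eqref{radial} with $M_k(r)=\int_0^rs^{n-1}\Phi_k/a\,ds$. Then $f_k(u_k)=\Phi_k$, so $f_k$, extended by constants, is $C^1$, positive, and nondecreasing.

We have $M_k\le Cr^{n-2}$. Since $a=1$ between the annuli $D_j$, also $M_k\ge cr^{n-2}$ for $r\ge2^{-k-1}$. These constants do not depend on $\Lambda$. Hence $|\nabla u_k|\le C/r$ and $u_k(0)\to\infty$. The potential $W=r^{n-1}|\Phi_k'|/(aM_k)$ is supported in the intervals $I_j$, where $a=\Lambda$, and $\int_{I_j}W\,dr\le C2^j/\Lambda$. The trace inequality in $D_j$ and Hardy's inequality give
\[
\int W\xi^2\le\frac C\Lambda\sum_j\int_{D_j}\Big(|\nabla\xi|^2+\frac{\xi^2}{|x|^2}\Big)\le\frac C\Lambda\int|\nabla\xi|^2\quad\text{for }\xi\in C_c^\infty(B_1).
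\]
For a large $\Lambda=\Lambda(n)$, all the $u_k$ are stable.
\end{proof}

\section{Two standard lemmas}\label{a:lem}

The first is Gehring's lemma in the form due to Giaquinta and Modica; see \cite[Chapter V, Proposition 1.1]{Gi}. The passage from cubes to balls and the ratio of the radii are adjusted by covering.

\begin{lemma}\label{lem:geh}
Let $1\le s<2$, and let $\Psi,G\in L^2(B_1)$ be nonnegative functions with
\[
\Big(\fint_{B_{\rho/4}(y)}\Psi^2\Big)^{1/2}\le C_0\Big(\fint_{B_\rho(y)}\Psi^s\Big)^{1/s}+\Big(\fint_{B_\rho(y)}G^2\Big)^{1/2}
\]
for all $B_\rho(y)\subset B_1$. There is $q_0=q_0(n,s,C_0)>2$ such that, for $2<q<q_0$,
\[
\|\Psi\|_{L^q(B_{1/2})}\le C(n,s,C_0,q)\big(\|\Psi\|_{L^2(B_1)}+\|G\|_{L^q(B_1)}\big).
\]
\end{lemma}

The second is due to Simon \cite{Si}; see also \cite[Appendix D]{E1}.

\begin{lemma}\label{lem:simon}
Let $\beta\ge0$, $q\ge1$, and $\Psi\in L^q(B_1)$. There is $\delta_0=\delta_0(n,\beta)>0$ such that, if
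\[
\rho^\beta\|\Psi\|_{L^q(B_{\rho/2}(y))}\le\delta_0\rho^\beta\|\Psi\|_{L^q(B_\rho(y))}+C_0\quad\text{for all }B_\rho(y)\subset B_1,
\]
then $\|\Psi\|_{L^q(B_{1/2})}\le C(n,\beta)\,C_0$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization II: Equations in non-divergence form}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{BLP} A. Bensoussan, J.-L. Lions, and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{Br} H. Brezis, \emph{Is there failure of the inverse function theorem?}, in Morse Theory, Minimax Theory and Their Applications to Nonlinear Differential Equations, Int. Press, 2003.

\bibitem{C10} X. Cabr\'e, \emph{Regularity of minimizers of semilinear elliptic problems up to dimension 4}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{C22} X. Cabr\'e, \emph{H\"older regularity of stable solutions to semilinear elliptic equations up to $\R^9$: full quantitative proofs}, arXiv:2205.11352.

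\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, and J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

\bibitem{CSS} X. Cabr\'e, M. Sanch\'on, and J. Spruck, \emph{A priori estimates for semistable solutions of semilinear elliptic equations}, Discrete Contin. Dyn. Syst. 36 (2016).

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. 58 (1975).

\bibitem{E1} I. U. Erneta, \emph{Stable solutions to semilinear elliptic equations for operators with variable coefficients}, arXiv:2206.01572.

\bibitem{E2} I. U. Erneta, \emph{Boundary H\"older continuity of stable solutions to semilinear elliptic problems in $C^{1,1}$ domains}, arXiv:2305.07062.

\bibitem{Es} L. Escauriaza, \emph{Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form}, Comm. Partial Differential Equations 25 (2000).

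\bibitem{FS} E. B. Fabes and D. W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. 51 (1984).

\bibitem{FF} A. Figalli and F. Franceschini, \emph{Stable semilinear elliptic equations: $\ep$-regularity \`a la Brezis and dimensional bounds for the singular set}, arXiv:2606.21546.

\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton Univ. Press, 1983.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HZZ} L.-H. Huang, Y. Zhou, and W. Zou, \emph{Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities}, arXiv:2610.21641.

\bibitem{Luo} W. Luo, \emph{Stable solutions to $p$-Laplacian type equations with variable coefficients}, arXiv:2611.00730.

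\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Ne} G. Nedev, \emph{Regularity of the extremal solution of semilinear elliptic equations}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000).

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998).

\end{thebibliography}

\end{document}
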